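# MB folds counted

Claude

*Autonomous unpublished manuscript*

**Abstract**

Existing codes search for a Mellin-Barnes representation with few integrations, but they cannot tell when the minimum has been reached. We bound this minimum from both sides for generic propagator powers and dimension. The lower bound holds for any number of Gamma functions and any derivation, as long as the integrand has the usual exponential damping. It proves that the minimum is two for the non-planar two-loop form factor, three for a two-loop self-energy with a massive loop, four for the non-planar double box with independent $s,t,u$, and $h-2$ for the $h$-loop ring of massive bubbles, $h\ge4$. The upper bound is constructive and, for Euclidean kinematics, polynomial in the number of loops. Splitting Symanzik polynomials without divisions can require super-polynomially many folds.

## 1. Overview

Integrating out the loop momenta of an $h$-loop graph with $N$ lines leaves an integral over Feynman parameters. With one parameter set to unity by the Cheng-Wu theorem, it reads

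$$
I(\nu;s)=\int_{\mathbb R_+^d}\prod_{i=1}^d dx_i\,x_i^{a_i-1}\prod_{j=1}^r F_j(x,s)^{-p_j},\qquad \nu=(a,p). \tag{1}
$$

For a graph, $d=N-1$, and $F_1=\mathcal U$, $F_2=\mathcal F$ are the Symanzik polynomials. With $\delta=D/2$, their exponents are $p_1=(h+1)\delta-\sum_{i=1}^Na_i$ and $p_2=\sum_{i=1}^Na_i-h\delta$. One scale is set to unity, and $s=(s_1,\dots,s_M)$ are the remaining positive ratios. More generally, the $F_j$ may be any polynomials with positive coefficients. This includes the scale-free integrals, $M=0$, produced by expansion by regions. All components of $\nu$ are treated as independent variables, which for a graph means generic indices and generic $D$.

The Mellin-Barnes (MB) method turns sums into products by means of

$$
\Big(\sum_{i=1}^m T_i\Big)^{-\lambda}=\frac1{\Gamma(\lambda)}\int_{\sum_i\alpha_i=\lambda}\frac{d^{m-1}\alpha}{(2\pi i)^{m-1}}\prod_{i=1}^m\Gamma(\alpha_i)\,T_i^{-\alpha_i},\qquad \mathrm{Re}\,\alpha_i>0 . \tag{2}
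$$

Its usefulness depends on the number of integrations, or folds, left at the end. The first double-box calculations used five folds for the planar graph [1] and four for the non-planar one [2], and the planar count was soon lowered to four [3]. The search was then automated, see [4] for reviews. `AMBRE` works loop by loop or globally [5]. Prausa's algorithm looks for common subexpressions [6]. `MBcreate`, by Belitsky, Smirnov and Smirnov [7], tries a list of splittings. These are still the constructions in use [8].

The authors of [7] point out that the minimal number of folds, $n_0$, is not known a priori, and they take the lowest value found as their criterion. Two obstructions are familiar. First, $M$ ratios need $M$ folds. Second, an integral equal to a single product of Gamma functions has only one master integral [9], a situation described geometrically by Horn-Kapranov uniformization [10]. Counting master integrals cannot give more, because one-fold integrals obey recurrences of arbitrarily high order. To our knowledge, no Feynman integral has been shown to need more than $M+1$ folds.

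The presentation is organized as follows. Sect. 2 states the two bounds and derives from them a test of optimality that can be run on an MB integrand. Sect. 3 uses it to determine $n_0$ for several standard integrals. Sect. 4 deals with high loop orders. The longer proofs follow the conclusion in three appendices.

## 2. Introducing the bounds

We assume that (1) converges at some real $\nu_0$, and that no nontrivial rescaling of $X=(x,s)$ by powers of one parameter makes all $F_j$ quasi-homogeneous. The second condition says that no ratio can be scaled away. Both hold in the examples below, where the Newton polytope of $\mathcal U$ has full dimension [11].

An *$n$-fold MB representation* is an identity, valid for all $s>0$ and all $\nu\in\nu_0+i\mathbb R^{d+r}$, that expresses $I$ as a finite sum of integrals

$$
\int\prod_k\frac{dz_k}{2\pi i}\;G(w)\,s^{-\rho(w)},\qquad G(w)=C\,e^{\kappa\cdot w}\prod_i\Gamma\big(l_i(w)+\gamma_i\big)^{\varepsilon_i},\qquad w=(\nu,z), \tag{3}
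$$

each over at most $n$ variables. Here $\varepsilon_i=\pm1$, the $l_i$ are rational linear forms, $\rho$ is affine with rational linear part, and $C,\kappa,\gamma_i$ are complex constants. The contours are straight and avoid the poles of the Gamma functions.

By Stirling's formula, $|G|$ is bounded by a power of $1+|\omega|$ times $e^{-E(\omega)}$, where $\omega=(\xi,\zeta)=(\mathrm{Im}\,\nu,\mathrm{Im}\,z)$ and

$$E(\omega)=\frac\pi2\sum_i\varepsilon_i|l_i(\omega)|+\mathrm{Im}\,\kappa\cdot\omega .$$

As part of the definition, we require the damping condition

$$
E(\omega)\ge0\ \text{ for all }\omega,\qquad E(0,\zeta)>0\ \text{ for }\zeta\ne0 . \tag{4}
$$

The smallest possible $n$ is $n_0$.

The usual manipulations respect (4). A splitting into positive parts, or a Beta-type parameter integration, supplies a factor $\prod\Gamma(\alpha_i)/\Gamma(\sum\alpha_i)$, whose contribution to $E$ is non-negative. For real $\nu$, the equation $E=0$ forces the variables of the first splitting to be real, then those of the second, and so on. A residue restricts $E$ to a hyperplane. A Barnes lemma replaces $E$ by a function no smaller than its minimum over the integrated variable.

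### From above

A *positive program* for the $F_j$ is a sequence of steps $y_g=\sum_iT_{gi}$. Each $T_{gi}$ is a positive constant times a Laurent monomial in $X$ and the earlier $y$'s, and each $F_j$ is such a monomial in $X$ and $y$. Divisions are thus allowed, but subtractions are not. Let $n_+$ be the number of plus signs in the program.

A *flow* is a set of complex numbers $\alpha_{gi}$ for which all $x$'s and $y$'s, viewed as independent symbols, cancel on the left of

$$
x^a\prod_jF_j^{-p_j}\prod_{g,i}\big(y_g/T_{gi}\big)^{\alpha_{gi}}=c(\alpha)\,s^{-\rho}. \tag{5}
$$

This defines $c(\alpha)$ and $\rho$. Put $\lambda_g=\sum_i\alpha_{gi}$.

**Theorem 1.** *At fixed $\nu$, the flows form an affine space of dimension $n=n_+-d$. With coordinates $z$ on it,*

$$
I=\mathrm{const}\int\frac{d^nz}{(2\pi i)^n}\,c(\alpha)\,s^{-\rho}\prod_gB(\alpha_g),\qquad B(\alpha_g)=\frac{\prod_i\Gamma(\alpha_{gi})}{\Gamma(\lambda_g)} . \tag{6}
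$$

*Any positive flow at $\nu_0$ provides a straight contour. If there is none, finitely many uses of $B(\alpha)=\sum_iB(\alpha+e_i)$, with $e_i$ the unit vectors, split the integrand into terms that each have one, and (6) stands for their sum. In both cases $n_0\le n_+-d$.*

For programs without division this is Prausa's count [6]. The proof in Appendix A also shows that the linear system fixing the flows always has full rank, which was left unproved in [6].

### From below

Fix integer weights $q_i$, possibly all zero. Let $f_j$ be the leading part of $F_j$ under $X_i\to\tau^{q_i}X_i$ as $\tau\to0$. Choose $p\in\mathbb C^r$ and a point $X\in(\mathbb C^*)^{d+M}$ at which no $f_j$ vanishes. With $\theta_i=X_i\,\partial/\partial X_i$, set

$$
\nu^*=\Big(\sum_jp_j\,\theta\log f_j,\ p\Big),\qquad \mathcal H_{ik}=\sum_jp_j\,\theta_i\theta_k\log f_j . \tag{7}
$$

Thus $\nu^*$ lists the exponents $(a,\rho,p)$ for which $X$ is a critical point of $x^as^\rho\prod f_j^{-p_j}$. Let $W$ be the smallest subspace of $\mathbb C^{d+M+r}$ that contains $\nu^*$ and is defined by rational equations. For $v\in\ker\mathcal H$, regard

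$$\hat v=(v,\,-v\cdot\theta\log f_1,\dots,-v\cdot\theta\log f_r)$$

as a linear form on $W$.

**Theorem 2.** $\ n_0\ \ge\ M+\dim\{\hat v|_W:\ v\in\ker\mathcal H\}$.

If every rational linear relation among the components of $\nu^*$ involves only the $p_j$, then $v\mapsto\hat v|_W$ is injective, and the bound becomes $n_0\ge M+\operatorname{corank}\mathcal H$.

The underlying idea comes from the theory of oscillatory integrals: a caustic of corank $k$ needs at least $k$ integration variables [12]. That result assumes a smooth phase. The Stirling phase of an unknown competing representation is singular on an unknown set of hyperplanes, and Appendix B shows that restricting to $W$ removes their effect.

### A test of optimality

Take a representation (6). Call an integer vector $m=(m_{gi})$ a *cycle* if $\prod(T_{gi}/y_g)^{m_{gi}}$ is a constant $c_m$ when $X$ and $y$ are viewed as independent symbols. The cycles span a space of dimension at least $n-M$.

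**Corollary.** *Suppose that, for some $\nu$, there is a flow with all $\alpha_{gi}$ and $\lambda_g$ nonzero such that:*

- *$\prod(\alpha_{gi}/\lambda_g)^{m_{gi}}=c_m$ for every cycle;*
- *the quadratic form $\sum_g\big[\sum_im_{gi}^2/\alpha_{gi}-(\sum_im_{gi})^2/\lambda_g\big]$ vanishes on all cycles;*
- *every rational linear relation among $(a,\rho,p)$ involves only the $p_j$.*

*Then the representation is optimal, $n_0=n$.*

*Proof.* The first condition says that the monomial equations $T_{gi}/y_g=\alpha_{gi}/\lambda_g$ have a solution in nonzero complex $X,y$. Summing them over $i$ shows that the $y_g$ take their program values, so $F_j\ne0$. Since $\sum_i\alpha_{gi}\,d\log(T_{gi}/y_g)=0$, the logarithmic derivative of (5) gives $(a,\rho,p)=\nu^*$ with $q=0$.

By the second condition, moving $\alpha$ along any cycle preserves the first condition to first order. It therefore induces a variation $v$ of $\log X$ at fixed exponents, so $\mathcal Hv=0$. Conversely, $X$ and $p$ determine $\alpha$ through $\alpha_{gi}=\lambda_gT_{gi}/y_g$, starting from the last step. Independent cycles thus give independent vectors $v$, and $\operatorname{corank}\mathcal H\ge n-M$. Theorem 2 applies. ∎

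## 3. Benchmarks certified

At fixed $\nu$ and $\rho$, the integrands displayed below have the form $\prod_{j=1}^k\Phi_j(z_j)$ with $\sum_jz_j$ fixed. Let $R_j$ be obtained from $\Phi_j$ by the rule $\Gamma(c+ez)^{\pm1}\to(c+ez)^{\pm e}$. The cycles are generated by the shifts $(z_i,z_j)\to(z_i+1,z_j-1)$, and all $c_m=1$. The first two conditions of the Corollary therefore hold if, for one number $R\neq0$,

$$
R_j(z)=R\ \text{ has a double root at }z=z_j,\qquad j=1,\dots,k. \tag{8}
$$

For the third condition, it suffices to find an analytic family of solutions on which no unwanted rational relation holds identically. Countably many proper analytic subsets cannot cover such a family. We abbreviate $a_{12}=a_1+a_2$, etc.

### The non-planar form factor: $n_0=2$

For the massless crossed two-loop vertex with two light-like legs, take $y_1=x_1+x_2$, $y_2=x_3+x_4$, $y_3=x_5+x_6$, $y_4=y_1+y_2$ and

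$$\mathcal U=y_1y_2+y_3y_4,\qquad \mathcal F=x_1x_3x_6+x_2x_4x_5+y_4x_5x_6 .$$

Here $n_+=7$ and $d=5$, and (6) gives the two folds known from [2,4]:

$$
I=\frac{\Gamma(\delta-a_{12})\Gamma(\delta-a_{34})}{\Gamma(p_1)\Gamma(p_2)\Gamma(2\delta-a_{1234})}\int_{z_1+z_2+z_3=p_2}\frac{d^2z}{(2\pi i)^2}\,\Phi_1(z_1)\Phi_2(z_2)\Phi_3(z_3),
$$

$$
\Phi_1=\Gamma(z)\Gamma(a_5-p_2+z)\Gamma(a_1-z)\Gamma(a_3-z),\qquad
\Phi_3=\frac{\Gamma(z)\Gamma(\delta-a_{56}+z)}{\Gamma(a_{12}-p_2+z)\Gamma(a_{34}-p_2+z)} .
$$

The factor $\Phi_2$ is $\Phi_1$ with $(a_1,a_3,a_5)\to(a_2,a_4,a_6)$. One Gamma function, with argument $a_{56}-p_2-z_3$, has cancelled.

Choose $\delta=0$, $R=2$ and

$$2z_1=a_{13}-a_{246},\qquad 2z_2=a_{24}-a_{135},\qquad z_3=a_{1234}+\tfrac32a_{56}.$$

These $z_j$ add up to $p_2$. The equations $R_j(z)=2$ become $z^2-2z_jz+2P_j=0$, with $P_1=a_1a_3$, $P_2=a_2a_4$ and $P_3=a_{1256}\,a_{3456}$. Use $(a_1,\dots,a_4,z_1,z_2)$ as rational coordinates in place of the six indices. Since $a_{56}=-2(z_1+z_2)$, condition (8) reads

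$$
z_1^2=2a_1a_3,\qquad z_2^2=2a_2a_4,\qquad (a_{1234}-z_1-z_2)^2=2a_{12}a_{34}.
$$

The first two equations are solved by $(a_1,a_3,z_1)=(2t^2,1,2t)$ and $(a_2,a_4,z_2)=\tau\,(2t'^2,1,2t')$. The third is then quadratic in $\tau$. At $t'=0$ its discriminant is $16t^3(2-t)$, which is not a square. Hence $\tau$ is not a rational function of $t,t'$.

A linear relation among the six coordinates has the form $\ell(t)+\tau\ell'(t')=0$, with $\ell,\ell'$ polynomials of degree at most two, so it must be trivial. We may therefore take $a_1,\dots,a_6$ rationally independent. The only relation left is $p_1+p_2=\delta=0$. All $\alpha_{gi}$ and $\lambda_g$ are nonzero rational forms in the indices, so none of them vanishes. The Corollary gives $n_0=2$.

### The non-planar double box: $n_0=4$

As in [2], treat the three Mandelstam invariants as independent, so that $M=2$. The polynomials follow from those of the form factor by

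$$y_3\to y_3+x_7,\qquad \mathcal F\to\mathcal F+s_1x_2x_3x_7+s_2x_1x_4x_7 .$$

Now $n_+=10$ and $d=6$, which gives four folds.

For the lower bound, apply Theorem 2 with the scaling $x_7\to\tau x_7$. The leading parts are the polynomials of the form factor, so the point just found can be used again. The only new relations are $a_7=\rho_1=\rho_2=0$. The two null vectors have no components along $x_7,s_1,s_2$, so they remain independent on $W$. Hence $n_0\ge2+2$, and Tausk's count is optimal.

### A self-energy with a massive loop: $n_0=3$

Consider the five-line two-loop self-energy in which lines 1, 2, 3 form a triangle of mass $m$ and lines 4, 5 are massless. This is the worked example of [6], where five folds are obtained, against three from `AMBRE`. With $s=m^2/Q^2$, take

$$
y_1=x_1+x_2+x_3,\qquad y_2=x_4+\frac{x_2x_3}{y_1},\qquad y_3=x_5+\frac{x_1x_3}{y_1},
$$

$$
y_4=y_2+y_3,\qquad y_5=\frac{y_2y_3}{y_4}+\frac{x_1x_2}{y_1}+sy_1 .
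$$

Then $\mathcal U=y_1y_4$ and $\mathcal F=\mathcal Uy_5$. Here $n_+=7$ and $d=4$, and

$$
I=\int\frac{d\rho}{2\pi i}\frac{s^{-\rho}\,\Gamma(\rho)\Gamma(a_4)\Gamma(a_5)}{\Gamma(p_2)\Gamma(B_1+B_2+B_3-\delta)}\int_{\sum z_j=\delta}\frac{d^2z}{(2\pi i)^2}\prod_{j=1}^3\frac{\Gamma(z_j)\Gamma(A_j-z_j)\Gamma(B_j-z_j)}{\Gamma(\delta-z_j)} .
$$

The parameters are $A_1=\delta-a_4$, $A_2=\delta-a_5$, $A_3=p_2-\rho$, and $B_1=a_1+\delta-A_2-A_3$ with its cyclic permutations. Together with $\delta$, they are rational coordinates on the space of $(a,\rho,p)$.

Set $\delta=1$ and $R=\sqrt2$. Condition (8) holds when each $(A_j,B_j,z_j)$ satisfies

$$
R(A+B-1)^2-R(R+1)(A-B)^2=R+1,\qquad z=\frac{1+R(A+B)}{2(1+R)} .
$$

This is a nondegenerate conic, so $1,A,B$ are linearly independent on it. Use the $z_j$ as local coordinates near a generic point of $\sum z_j=1$.

Suppose that a rational relation $\sum_j\ell_j(A_j,B_j)=\gamma$ holds identically. The derivatives $d\ell_j/dz_j$ are then all equal. Any two $z_j$ vary independently, so their common value is constant. It follows that $\ell_j=c\,(A+B)$ with one rational $c$. But $\sum z_j=1$ means $\sum_j(A_j+B_j)=2-1/R$, which is irrational, so $c=\gamma=0$.

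At a rationally independent point with $z_j\ne0,1$, no Gamma function has a vanishing argument. Thus $n_0=3$.

### Rings of massive bubbles: $n_0=h-2$

Join $k\ge3$ equal-mass bubbles into a vacuum ring, so that $h=k+1$ and $M=0$. Let bubble $j$ have parameters $x_j,x_j'$ and indices $a_j,b_j$. With $y_j=x_j+x_j'$,

$$\mathcal U=\Big(\sum_j\frac{x_jx_j'}{y_j}\Big)\prod_jy_j,\qquad \mathcal F=\mathcal U\sum_jy_j .$$

Thus $n_+=3k-2$ and $d=2k-1$. The result is a convolution of the familiar one-loop kernels [13]:

$$
I=\frac1{\Gamma(\delta)\Gamma(p_2)}\int_{\sum z_j=\delta}\frac{d^{k-1}z}{(2\pi i)^{k-1}}\prod_{j=1}^k\frac{\Gamma(z_j)\Gamma(a_j-z_j)\Gamma(b_j-z_j)\Gamma(a_j+b_j-\delta-z_j)}{\Gamma(a_j+b_j-2z_j)} .
$$

Set $\delta=1$. With $g=t(1-t)$ and $\Delta=g^2+4g-2$, put each bubble on the curve

$$
z=\frac{g(1+g)}\Delta,\qquad a=z+te,\qquad b=z+(1-t)e,\qquad e=\frac{4g-1}\Delta .
$$

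Then $a+b-1-z=(1+g)/\Delta$, which gives $R_j=1$, and

$$\frac{R_j'}{R_j}=\frac1z+\frac\Delta{1+g}+\frac{1/g-4}{e}=\frac\Delta g-\frac\Delta g=0 .$$

So (8) holds. The polynomials $\Delta$, $g(1+g)$ and $4g-1$ are linearly independent, and $a-b$ is odd under $t\to1-t$. Hence $1,z,a,b$ are linearly independent on the curve.

As in the previous example, a relation $\sum_j\ell_j(a_j,b_j)=\gamma$ on $\sum z_j=1$ makes each $\ell_j$ an affine function of $z$, so it is trivial. At a generic point no argument vanishes. Therefore $n_0=k-1$. In particular, $n_0$ is unbounded already for single-scale integrals.

## 4. Large graphs reduced

Theorem 1 can be combined with the star-mesh computation of spanning-tree polynomials by Fomin, Grigoriev and Koshevoy [14]. The outcome is a momentum-space counterpart of the vertex-by-vertex MB construction used for position-space graphs on the sphere [15].

Take a connected graph without self-loops. Let it have $V$ vertices, of which $b\ge2$ carry external momenta, and $N_m$ massive lines. Assume that the Euclidean squares of all partial sums of external momenta are non-negative and not all zero. These squares and the masses will enter as constants of the program.

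Put $c_e=1/x_e$ and let $\mathcal K=\sum_{\text{trees}}\prod_{e\in\text{tree}}c_e$. Then

$$\mathcal U=\mathcal K\prod_ex_e,\qquad \mathcal F=\mathcal U\Big(\mathcal R+\sum_em_e^2x_e\Big).$$

Here $\mathcal K$ is the determinant of the weighted Laplacian with one external vertex removed, and $\mathcal R$ is the inverse of that matrix contracted with the external momenta. The program consists of the following operations.

- Merge parallel lines, whenever they appear, by adding their $c_e$.
- Pick an internal vertex $v$ with $k_v$ neighbours. Form the sum $\sigma$ of the weights $c_i$ of its lines, delete $v$, and join each pair of neighbours by a line of weight $c_ic_j/\sigma$. This is one step of Gaussian elimination, so it divides $\mathcal K$ by $\sigma$ and preserves $\mathcal R$.
- When only external vertices remain, write $\mathcal K$ and $\mathcal{KR}$ as sums over trees and 2-trees. Then add the mass terms.

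The number of additions plus the number of current lines starts at $N$. Merging leaves it unchanged, and deleting $v$ raises it by $(k_v-1)+\binom{k_v}2-k_v$. Theorem 1 therefore gives

$$
n_0\le\sum_{v\ \mathrm{internal}}\left[\binom{k_v}2-1\right]+N_m+C_b , \tag{9}
$$

where $C_b$ depends only on $b$, with $C_2=0$ and $C_3=2$. The massless two-loop propagator has $k_v=3,2$ and gets the two folds of [16]. The non-planar three-loop propagator has $k_v=3,3,3,2$ and gets six.

Now fix $b$ and let all internal vertices have degree at least three, so that $V=O(h)$. Since $\sum_v\binom{k_v}2\le\binom V3$, every such graph has $n_0=O(h^3)$. Planar graphs admit an elimination order with $\sum_v k_v^2=O(V^{3/2})$ [17], and graphs of bounded treewidth admit one with bounded $k_v$. Postponing the external vertices raises each $k_v$ by at most $b$. These two classes thus have $n_0=O(h^{3/2})$ and $n_0=O(h)$.

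Division is essential for this.

**Theorem 3.** *For the massless propagator on the complete graph $K_V$, every positive program that never divides by a $y_g$ gives $2^{\Omega(\sqrt V)}$ folds, whereas (9) gives fewer than $V^3/6$.*

Before Barnes lemmas are applied, any procedure that only splits polynomials into positive parts, factorizes them and recognizes repetitions produces such a program. This covers the algorithm of [6], and the steps listed for `MBcreate` apart from its change of variables.

For a lower bound at high loop order, close a massless propagator with one extra line joining its external vertices. Up to Gamma-function prefactors, the integral becomes (1) in the variables $c_e$, with the single factor $\mathcal K^{-\delta}$ of the closed graph. The count (9) is unchanged.

**Theorem 4.** *If the closed graph is 2-connected and contains $k$ vertex-disjoint subdivisions of $K_4$, this integral has $n_0\ge k$.*

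Both theorems are proved in Appendix C. Every $3\times3$ block of a square lattice contains a subdivision of $K_4$. Fishnet strips of fixed width at least three therefore have $n_0=\Theta(h)$, so (9) is optimal for them up to a constant factor. For square fishnets, $n_0$ lies between constant multiples of $h$ and $h^{3/2}$.

## 5. Conclusion

The minimal number of MB integrations is bounded above by counting additions and below by locating degenerate critical points. The two bounds meet for all the integrals of Sect. 3, and the Corollary gives a search such as `MBcreate` a sufficient criterion for stopping.

The lower bounds concern generic indices and dimension, and integrands obeying (4). Special indices may allow further integrations. The bounds also need not meet. For the massless two-loop propagator they give only $1\le n_0\le2$, and they do not settle the planar double box. At low loop orders with light-like legs, factorization can beat (9), and Theorem 1 then applies to the shorter program.

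## Appendix A. Additions and contours

This appendix proves Theorem 1. Apply (2) to the steps of the program in reverse order. When the turn of $y_g$ comes, its exponent $-\lambda_g$ is an affine function of $p$ and of the $\alpha$'s of later steps.

To make $\mathrm{Re}\,\lambda_g$ positive, first insert $1=y_g^{-K_g}(\sum_iT_{gi})^{K_g}$ and expand. The real parts of the later $\alpha$'s range over a bounded set. One integer $K_g\ge0$ therefore makes the shifted $\mathrm{Re}\,\lambda_g$ positive on the closure of that set. On the MB side, this insertion is the identity $B(\alpha)=\sum_iB(\alpha+e_i)$ used $K_g$ times. At $\nu_0$ all resulting terms are positive, so each is integrable.

Consider one term $f(u)$, where $u=\log x$ and the measure is $d^du$. The admissible real parts of the $\alpha$'s form a nonempty open polytope $\Pi$ of dimension $n_+$. On any such contour,

$$
f(u)=\int\frac{d^{n_+}\alpha}{(2\pi i)^{n_+}}\,c(\alpha)\,s^{-\rho}\prod_gB(\alpha_g)\;e^{\eta(\alpha)\cdot u}, \tag{10}
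$$

where the affine map $\eta$ gives the net exponent of $x$. The damping exponent is $\frac\pi2\sum_g\big(\sum_i|\mathrm{Im}\,\alpha_{gi}|-|\mathrm{Im}\,\lambda_g|\big)\ge0$. If it vanishes and $\nu$ is real, the last $\lambda_g$ is real, and hence so are its $\alpha_{gi}$. By induction all $\alpha$'s are real. Thus (4) holds and (10) converges absolutely.

It remains to find a contour with $\mathrm{Re}\,\eta=0$. For $\lambda\ge0$, a sum of $m$ positive terms obeys $(\sum T_i)^{-\lambda}\ge m^{-\lambda}(\max T_i)^{-\lambda}$. Using this at every step gives, at $\nu=\nu_0$,

$$f(u)\ge\mathrm{const}\cdot\min_{\alpha\in\overline\Pi}e^{\eta(\alpha)\cdot u}.$$

Suppose that $0$ is not an interior point of the convex set $\eta(\overline\Pi)$. Then some $u_0\ne0$ has $\eta\cdot u_0\ge0$ throughout that set. This bounds $f$ below on a tube around the ray $\mathbb R_+u_0$, contradicting integrability.

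So $\eta$ has rank $d$ and vanishes at a point of $\Pi$. On the contour through that point, (10) exhibits $f$ as the Fourier transform of a continuous integrable function of $\mathrm{Im}\,\eta$. By Fourier inversion, $\int f\,d^du$ is proportional to the value of that function at $\eta=0$. This value is the integral over flows in (6). If a positive flow exists from the start, the same inversion applies with all $K_g=0$. ∎

## Appendix B. Caustics and folds

This appendix proves Theorem 2. Three facts about wave-front sets are taken from [18].

(a) The wave-front set of a smooth positive density on a submanifold is its conormal bundle without the zero section (Example 8.2.5).

(b) If a linear differential operator with smooth coefficients annihilates a distribution $\phi$, its principal symbol vanishes on $\mathrm{WF}(\phi)$ (Theorem 8.3.1).

(c) Let a linear map $\pi$ annihilate no covector of $\mathrm{WF}(\phi)$. Then $\phi\circ\pi^{\mathsf T}$ exists as the limit of the pull-backs of mollifications of $\phi$. Its wave-front set lies in $\{(t,\pi\omega):(\pi^{\mathsf T}t,\omega)\in\mathrm{WF}(\phi)\}$ (Theorems 8.2.3 and 8.2.4).

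**Step 1: one MB integrand.** The identity $\Gamma(\ell)=-\Gamma(\ell+1)\Gamma(-\ell)/\Gamma(1-\ell)$ leaves $E$ unchanged. Using it repeatedly, we may assume that all numerator arguments in (3) have positive real part on the contour. By (4), $G$ grows at most polynomially, so

$$\phi(\sigma)=\int d\omega\,e^{-\sigma\cdot w}G(w)$$

is a distribution. It obeys the usual Horn-type equations, cf. [19], which we now derive.

Take an integer vector $m$ with all $l_i(m)$ integer. Let $H$ be $G$ with its $i$-th argument shifted by $l_i(m)$ whenever $\varepsilon_il_i(m)>0$. Then

$$H(w)=P_m(w)G(w),\qquad H(w-m)=e^{-\kappa\cdot m}P_{-m}(w)G(w),$$

where $P_m$ is a polynomial with leading part $\prod_il_i^{\max(\varepsilon_il_i(m),\,0)}$. As $w$ moves to $w-m$, the numerator arguments of $H$ keep positive real parts and $H$ stays polynomially bounded. The contour can therefore be shifted, which gives

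$$P_m(-\partial)\phi=e^{(\sigma-\kappa)\cdot m}P_{-m}(-\partial)\phi .$$

Let $(\sigma,\omega)\in\mathrm{WF}(\phi)$. Put $Z=\{i:l_i(\omega)=0\}$ and $L=\bigcap_{i\in Z}\ker l_i$, so that $\omega\in L$. For $m\in L$, neither leading part vanishes at $\omega$. By (b), the two sides must have the same order and their symbols must agree. Taking moduli,

$$
\sigma\cdot m=\mathrm{Re}\,\kappa\cdot m+\sum_{i\notin Z}\varepsilon_il_i(m)\log|l_i(\omega)|,\qquad m\in L . \tag{11}
$$

**Step 2: comparison with the parametric integral.** Define

$$\mathbf t(X)=(\log X,\,-\log F),\qquad \hat\nu(X,p)=\Big(\sum_jp_j\,\theta\log F_j,\ p\Big).$$

The inverse Mellin transform of (1) in $\nu$, viewed also as a distribution in $\log s$, is a smooth positive density on the manifold $\{\mathbf t(X):X>0\}$. By (a), its wave-front set consists of the pairs $(\mathbf t(X),\hat\nu(X,p))$ with $X>0$ and real $p\ne0$.

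For a term (3), let $\pi$ be the linear part of $w\mapsto(a,\rho(w),p)$. Its kernel lies in $\xi=0$. By (4), $G$ decays exponentially in a cone around $\xi=0$, so $\mathrm{WF}(\phi)$ contains no such covector and (c) applies. By dominated convergence, the inverse transform of the term is $\phi\circ\pi^{\mathsf T}$ times a smooth nonvanishing factor.

Consequently, for every $X>0$ and real $p\neq0$, some term, some $Z$ and some $\omega\in L$ satisfy $\pi\omega=\hat\nu(X,p)$ and (11) with $\sigma=\pi^{\mathsf T}\mathbf t(X)$.

**Step 3: complex points.** The real pairs $(X,p)$ above are Zariski dense in the irreducible variety

$$\Lambda=\{X\in(\mathbb C^*)^{d+M}:\ \text{all }F_j\ne0\}\times\mathbb C^r .$$

There are finitely many terms and sets $Z$, so one choice serves a dense subset. Fix it, and complexify $L$.

After clearing denominators, doubling and exponentiating, (11) becomes algebraic in $(X,\omega)$. Together with $\pi\omega=\hat\nu$ and $l_i(\omega)\ne0$ for $i\notin Z$, it defines a variety that dominates $\Lambda$. By generic smoothness, there is a dense open $\Lambda^\circ\subset\Lambda$ on which $\omega$ can be chosen locally as a holomorphic function of $(X,p)$. Denoting variations by dots,

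$$
\dot{\mathbf t}\cdot\pi m=\sum_{i\notin Z}\varepsilon_i\frac{l_i(m)\,l_i(\dot\omega)}{l_i(\omega)},\qquad m\in L . \tag{12}
$$

The rational subspace $\pi L$ contains every $\hat\nu(X,p)$. A nonzero rational form vanishing on all of these would make every $F_j$ quasi-homogeneous under a common scaling. So $\pi L$ is the whole space $\mathbb C^{d+M+r}$. Since $\dim L\le d+r+n$, the space $L^0=L\cap\ker\pi$ has dimension at most $n-M$.

**Step 4: controlling the denominators.** At a point of $\Lambda^\circ$, order the forms $l_i$, $i\notin Z$, by increasing $|l_i(\omega)|$. Select each form whose restriction to $L^0$ is independent of those already selected. The selected set $S$ has at most $n-M$ elements. On $L$, every form decomposes as

$$l_i=\ell_i\circ\pi+\sum_{b\in S}c_{ib}\,l_b ,$$

where $\ell_i$ is rational, and $c_{ib}\ne0$ only if $|l_b(\omega)|\le|l_i(\omega)|$. There are finitely many possible sets $S$, and hence finitely many $\ell_i$ and $c_{ib}$. Therefore

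$$
|\ell_i(\hat\nu)|\le C\,|l_i(\omega)| \tag{13}
$$

with one constant $C$ on all of $\Lambda^\circ$.

Restrict to tangent vectors with $l_b(\dot\omega)=0$ for all $b\in S$. They form a subspace of codimension at most $n-M$. Given $\mu\in W$, choose $m\in L$ with $\pi m=\mu$ and $l_b(m)=0$ for $b\in S$. This is possible because the $l_b$ are independent on $L^0$. Then (12) becomes

$$\dot{\mathbf t}\cdot\mu=\sum_{i\notin Z}\varepsilon_i\frac{\ell_i(\mu)\,\ell_i(\dot{\hat\nu})}{l_i(\omega)} .$$

If $\ell_i(\nu^*)=0$, the rational form $\ell_i$ vanishes on $W$, and its term drops out. Otherwise (13) keeps $l_i(\omega)$ away from zero when $\hat\nu$ is near $\nu^*$. For such $\hat\nu$, on the subspace just described,

$$
|\dot{\mathbf t}\cdot\mu|\le C'\,|\dot{\hat\nu}|\,|\mu|,\qquad\mu\in W, \tag{14}
$$

with a uniform constant $C'$.

**Step 5: the limit.** Take the points $(\tau^qX,p)$ along a sequence $\tau\to0$, perturbed by sufficiently small amounts to lie in $\Lambda^\circ$. Then $\hat\nu\to\nu^*$. In the coordinates $(\log X,p)$, the differentials of $\mathbf t$ and $\hat\nu$ converge to those computed from the $f_j$.

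By compactness of the Grassmannian, a subsequence of the subspaces from Step 4 converges. The limit has codimension at most $n-M$, and (14) holds on it. For $v\in\ker\mathcal H$ and $\dot p=0$, we have $\dot{\hat\nu}=0$ and $\dot{\mathbf t}=\hat v$. So $\hat v|_W=0$ on a subspace of $\ker\mathcal H$ of codimension at most $n-M$. This is Theorem 2. ∎

## Appendix C. Spanning trees

**Proof of Theorem 3.** Jukna and Seiwert proved that every monotone $(+,\times)$ circuit for the polynomial $\mathcal K$ of $K_V$ has $2^{\Omega(\sqrt V)}$ gates [20].

Take a program for $\mathcal U$ that never divides by a $y_g$. Restore $x_N$ by $x_e\to x_e/x_N$, and substitute $x_e=1/c_e$. Each $y_g$ becomes a Laurent polynomial with positive coefficients. Multiply it by the Laurent monomial that makes it a polynomial divisible by no variable. Products of such polynomials have the same property, so every rescaled $T_{gi}$ contains only non-negative powers. The result is a $(+,\times)$ computation of $\mathcal K$ with at most $n_+$ additions.

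Discard unused steps and replace constant ones by their values. There are no cancellations, so each remaining product has degree at most $V-1$ and takes at most $V$ multiplications. There are at most $2n_++1$ products. Hence $n_++(2n_++1)V\ge2^{\Omega(\sqrt V)}$. Since $d<V^2$, the same growth holds for $n_+-d$. ∎

**Proof of Theorem 4.** The polynomial $\mathcal K$ is homogeneous, so all edge variables may be kept in Theorem 2. The null vector of overall rescaling acts as zero on $W$.

On each subdivided edge, mark all lines but one. Also mark a minimal set of further lines that connects the $k$ subgraphs and the remaining vertices. Scale $c_e\to\infty$ on marked lines, keep the $6k$ unmarked lines of the subgraphs fixed, and scale $c_e\to0$ on all others. The leading part of $\mathcal K$ is a monomial times the product of the $k$ polynomials of $K_4$.

In one copy of $K_4$, give the three pairs of opposite edges the weights $c_1,c_2,c_3$. Its polynomial becomes $2(c_1+c_2)(c_2+c_3)(c_3+c_1)$. With cyclic indices, put $t_i=(c_i-c_{i+1})/(c_i+c_{i+1})$. Since $c_i/c_{i+1}=(1+t_i)/(1-t_i)$, the only constraint on $t_i\neq\pm1$ is

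$$t_1+t_2+t_3+t_1t_2t_3=0 .$$

For $\delta=1$, symmetry gives each edge of the $i$-th pair the exponent $\frac12+\frac14(t_i-t_{i-1})$ in (7). A common shift of the $t_i$ leaves these exponents unchanged. It is tangent to the constraint when $t_1t_2+t_2t_3+t_3t_1=-3$. Both equations hold when the $t_i$ are the roots of

$$t^3-3t-\sigma(t^2-1)=0,$$

and none of these roots equals $\pm1$. The $j$-th copy thus provides a null vector $v_j$ of $\mathcal H$, along which $\log(c_1/c_2)$ changes at the nonzero rate $2/(1-t_1^2)$.

Choose algebraically independent values $\sigma_1,\dots,\sigma_k$ for the $k$ copies. Each cubic is irreducible over the field generated by its own $\sigma_j$ and the roots of the other cubics. Hence an automorphism permutes its roots cyclically and fixes all other roots.

Consider a rational relation among $1$ and the differences $t_1-t_2$, $t_2-t_3$ of all copies. The part belonging to copy $j$ is fixed by that automorphism. It therefore equals its cyclic average, which is zero. The cycle has no invariant rational line in the plane of differences, and the roots are distinct, so the coefficients of that part vanish. These $2k+1$ numbers are thus rationally independent.

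It follows that $W$ contains, for each $j$, the vector $\mu_j$ equal to $+1$ on the first pair of edges of copy $j$, to $-1$ on its second pair, and to zero elsewhere. The matrix $\hat v_i\cdot\mu_j$ is diagonal and invertible. Theorem 2 gives $n_0\ge k$. ∎
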